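\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[The number of sign patterns of principal minors]{The number of sign patterns of principal minors\\ of real symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

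\begin{document}

\begin{abstract}
We prove that the principal minors of real symmetric $n\times n$ matrices attain $2^{n^3/2-\Theta(n^2\log n)}$ sign patterns. Boege, Selover and Zubkov had placed the exponent between $\Omega(n^2)$ and $O(n^3)$. We also find the asymptotic exponent for the minors of any one order between $3$ and $n-3$, and we prove their conjecture that non-representable admissible patterns first occur for $n=5$. A variant of the construction confirms Nelson's conjecture that there are $2^{(1/4-o(1))n^3}$ representable matroids on $n$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $N$ with $n$ elements. For a real symmetric $N\times N$ matrix $\Sigma$ and $K\subseteq N$, let $\Sigma_K$ be the submatrix with rows and columns in $K$, and put $\Sigma[K]=\det\Sigma_K$, with $\Sigma[\emptyset]=1$. The matrices without a vanishing principal minor are called \emph{principally regular}, and they form a dense open set $\PR_N$. A \emph{sign pattern} is a function $s\colon 2^N\to\{+,-\}$. It is \emph{representable} if some $\Sigma\in\PR_N$ has $\sgn\Sigma[K]=s(K)$ for all $K$. The subject of this article is the number $r_n$ of representable sign patterns.

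We write unions by juxtaposition, so that $iK=\{i\}\cup K$. The family of $d$-element subsets of $N$ is $\binom Nd$, and $\one_K$ is the indicator vector of $K$. All logarithms are to base $2$.

The Desnanot--Jacobi identity shows that representable patterns are admissible in the following sense, due to Boege, Selover and Zubkov \cite{BSZ}.

\begin{definition}
A \emph{diamond} $(ij|K)$ consists of distinct $i,j\in N$ and a set $K\subseteq N\setminus ij$. A sign pattern $s$ is \emph{admissible} if $s(\emptyset)=+$ and, for every diamond, $s(iK)\ne s(jK)$ implies $s(K)\ne s(ijK)$.
\end{definition}

Let $a_n$ be the number of admissible patterns, and let $p_n=r_n/a_n$ be the probability that a uniformly random one is representable.

\subsection*{Background}

Admissible patterns are the orientations of the uniform Lagrangian matroid \cite{BBGW}. Using Galvin's count of the $3$-colorings of the hypercube \cite{Galvin}, it is shown in \cite[Section~4]{BSZ} that
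\begin{equation}\label{eq:known}
 \log a_n=2^{n-1}+O(1)\qquad\text{and}\qquad \Omega(n^2)\le\log r_n\le O(n^3).
\end{equation}
The main theorem of that paper, $-\log p_n\ge\Omega(2^n)$, follows. We know of no later improvement of \eqref{eq:known}. The same paper bounds the number of sign patterns of the minors of order three by $2^{O(n^2\log n)}$. It also represents all admissible patterns for $n\le4$, and all but one symmetry class for $n=5$.

Upper bounds of this kind follow from general theorems of real algebraic geometry, such as Warren's \cite{Warren}. Matching constructions are known for point configurations in fixed dimension \cite{GP,Alon} and for algebraically defined graph classes \cite{Sauermann}. In those settings each polynomial involves boundedly many variables, whereas a typical principal minor involves a constant fraction of the entries. The same difficulty arises for matroids. Nelson \cite{Nelson} proved that at most $2^{n^3/4}$ matroids on $n\ge12$ elements are representable, and conjectured that this is best possible up to lower-order terms in the exponent.

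Our approach is to relate principal minors to \emph{threshold functions}, the signs of polynomials on the Boolean cube. Zuev \cite{Zuev} showed that there are $2^{(1+o(1))n^2}$ linear threshold functions, by counting flats with the help of a theorem of Odlyzko \cite{Odlyzko}. Kahn, Koml\'os and Szemer\'edi \cite{KKS} refined the exponent. Baldi and Vershynin \cite{BV} treated higher degrees and found $2^{(1/2+o(1))n^3}$ quadratic threshold functions. Anthony \cite{Anthony} recently obtained much smaller error terms, uniformly in the degree, using Reed--Muller codes and an entropy count. These results concern the whole cube. We need quadratic threshold functions on a single layer, so we follow Zuev's strategy but prove the required estimates directly.

\subsection*{Results and outline}

Section~\ref{sec:linear} shows that every quadratic threshold function on a layer of the cube is the restriction of a representable sign pattern. In Section~\ref{sec:count} we deduce our main result, Theorem~\ref{thm:main}:
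\[
 \log r_n=\tfrac12n^3-\Theta(n^2\log n),\qquad
 -\log p_n=2^{n-1}-\tfrac12n^3+\Theta(n^2\log n).
\]
Theorem~\ref{thm:order} then treats the minors of a single order $d$, uniformly for $3\le d\le n-3$. Section~\ref{sec:five} proves the conjecture of \cite{BSZ} that the remaining class for $n=5$ is not representable, so that $p_n=1$ exactly when $n\le4$. In Section~\ref{sec:remarks} we prove Nelson's conjecture on the exponent. We close with the coefficient of $n^2\log n$ in $\log r_n$, which we bound but do not determine.

\section{Linearization and symmetry}\label{sec:linear}

\subsection{From minors to hyperplanes}

For $K\subseteq N$, let $\phi(K)\in\{0,1\}^{\binom N2}$ be the indicator vector of the pairs contained in $K$. Thus $\langle h,\phi(K)\rangle=\sum_{ij\subseteq K}h_{ij}$.

\begin{definition}
For $2\le d\le n$, let $r_{n,d}$ be the number of restrictions of representable sign patterns to $\binom Nd$. Let $R_{n,d}$ be the number of regions into which the hyperplanes $\phi(K)^\perp$, $K\in\binom Nd$, cut $\R^{\binom N2}$.
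\end{definition}

The link between these numbers is the matrix $dI-\one\one^\T$, all of whose principal minors of order $d$ vanish. It is a familiar example in the theory of locally positive semidefinite matrices \cite{BDSS}.

\begin{proposition}\label{prop:linear}
For $2\le d\le n$ we have $r_n\ge r_{n,d}\ge R_{n,d}$.
\end{proposition}

\begin{proof}
Choose $h$ in a region, and let $H$ be the symmetric matrix with zero diagonal and off-diagonal entries $h_{ij}$. Put $\Sigma_\eps=dI-\one\one^\T+\eps H$. If $|K|=d$, then $(\Sigma_0)_K$ has the eigenvalue $0$ on the all-ones vector and the eigenvalue $d$ on its orthogonal complement. Its adjugate is therefore $d^{d-2}\one\one^\T$, and
\[
 \Sigma_\eps[K]=2d^{d-2}\eps\,\langle h,\phi(K)\rangle+O(\eps^2).
\]
For small $\eps>0$ the signs of these minors identify the region of $h$. A further small perturbation makes the matrix principally regular without changing them.
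\end{proof}

\begin{lemma}[{Zuev \cite{Zuev}; see \cite[Lemma~2.2]{BV}}]\label{lem:zuev}
The number of regions of a finite arrangement of real affine hyperplanes is at least the number of distinct non-empty intersections of its subfamilies.
\end{lemma}

Call $F\subseteq\binom Nd$ a \emph{flat} if it contains every $K\in\binom Nd$ with $\phi(K)$ in the real span of $\phi(F)$. Flats correspond bijectively to intersections of the hyperplanes $\phi(K)^\perp$. Hence $R_{n,d}$ is at least the number of flats.

\subsection{Spans and bases}

We collect the linear algebra needed to produce flats.

\begin{lemma}\label{lem:span}
\begin{enumerate}
\item[(a)] The vectors $\one_K$, $K\in\binom Nd$, span $\R^N$ if $1\le d\le n-1$. The vectors $\phi(K)$, $K\in\binom Nd$, span $\R^{\binom N2}$ if $2\le d\le n-2$.
\item[(b)] Let $K,K_1,\dots,K_\ell\in\binom Nd$ with $d\ge2$, and let $\one_{K_1},\dots,\one_{K_\ell}$ be linearly independent. If $\phi(K)$ lies in the span of the $\phi(K_j)$, then $K$ is one of the $K_j$.
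\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x$ is orthogonal to all $\one_K$, then comparing sets $iL$ and $jL$ shows that $x$ is constant, hence zero. If $h$ is orthogonal to all $\phi(K)$, the same comparison gives $\sum_{l\in L}(h_{il}-h_{jl})=0$ for all $L\in\binom{N\setminus ij}{d-1}$. By the first assertion, $h_{il}=h_{jl}$ for all distinct $i,j,l$. So $h$ is constant, hence zero.

(b) The matrix $\one_K\one_K^\T$ is a linear function of $\phi(K)$, because its $i$-th diagonal entry is $\frac1{d-1}\sum_{l\ne i}\phi(K)_{il}$. Thus $\phi(K)=\sum_j\lambda_j\phi(K_j)$ implies $\one_K\one_K^\T=\sum_j\lambda_j\one_{K_j}\one_{K_j}^\T$. The rank of the right side is the number of non-zero $\lambda_j$. So exactly one $\lambda_j$ is non-zero, and $K=K_j$.
\end{proof}

The next lemma applies to both families in Lemma~\ref{lem:span}(a), with the symmetric group acting on $\binom Nd$. For a set $Z$ of rows of a matrix, $\rk Z$ denotes the dimension of their span. A \emph{random greedy basis} is obtained by repeatedly choosing a row uniformly among those outside the span of the rows already chosen.

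\begin{lemma}\label{lem:greedy}
Let $\Phi$ be a real $m\times k$ matrix of rank $k$ whose column space is invariant under a transitive group of permutations of the $m$ coordinates. Let $P$ be the orthogonal projector onto the column space.
\begin{enumerate}
\item[(a)] All diagonal entries of $P$ equal $k/m$, and the principal submatrix $P_Z$ has rank $\rk Z$.
\item[(b)] At each step of a random greedy basis, conditionally on the past, any given row is chosen with probability at most $k/m$.
\item[(c)] Any given unordered basis is obtained with probability at most $(k/m)^k$. In particular, there are at least $(m/k)^k$ bases.
\end{enumerate}
\end{lemma}

\begin{proof}
The projector $P=\Phi(\Phi^\T\Phi)^{-1}\Phi^\T$ commutes with the group and has trace $k$, which gives (a). The eigenvalues of $P_Z$ lie in $[0,1]$, so $\rk Z\ge\tr P_Z=k|Z|/m$. After $j<k$ steps, at least $m(k-j)/k$ rows are therefore available. This proves (b), and it bounds the probability of an ordered basis by $(k/m)^k/k!$, which proves (c).
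\end{proof}

\section{Enumeration and asymptotics}\label{sec:count}

Throughout this section $D=\binom n2$.

\subsection{Upper bounds}

Warren's theorem \cite[Theorem~3]{Warren} states that $m\ge k$ real polynomials of degree at most $\delta$ in $k$ variables attain at most $(4e\delta m/k)^k$ sign vectors in $\{+,-\}^m$. The following consequence is the upper bound argument of \cite{BSZ} with its constants retained.

\begin{proposition}\label{prop:upper}
We have $\log r_n\le\frac12n^3-\frac12n^2\log n+O(n^2)$. If $2\le d\le n-2$ and $m=\binom nd$, then $r_{n,d}\le2^n(4edm/D)^D$.
\end{proposition}

\begin{proof}
Congruence by a positive diagonal matrix preserves the sign pattern, so we may assume that the diagonal entries are $\pm1$. For each of the $2^n$ diagonals, apply Warren's theorem in the $D$ off-diagonal entries. This gives the second bound, and also $r_n\le2^n(4en2^n/D)^D$, which implies the first.
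\end{proof}

\subsection{Asymptotics of representable sign patterns}

We would like different bases among the vectors $\phi(K)$ to give different flats, but they all span the same space. We therefore reserve a bounded number of elements of $N$ and attach one of them at random to each member of a basis. This destroys every linear relation that involves sufficiently many independent indicator vectors. The first lemma, a Littlewood--Offord argument in the style of \cite{Odlyzko}, will ensure that all relations are of this kind.

Let $M$ be a set of size $\nu$, and put
\[
 c=\lfloor\nu/2\rfloor,\qquad m=\binom\nu c,\qquad k=\binom\nu2,\qquad \rho=\lfloor\nu/20\rfloor.
\]
Call $\{K_1,\dots,K_k\}\subseteq\binom Mc$ a \emph{good basis} if the $\phi(K_j)$ form a basis of $\R^{\binom M2}$ and any $\rho$ of the vectors $\one_{K_j}$ are linearly independent.

\begin{lemma}\label{lem:good}
For large $\nu$ there are at least $\frac12(m/k)^k$ good bases.
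\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy}(c), it suffices to show that a random greedy basis $K_1,\dots,K_k$ is good with probability at least $1/2$. If it is not good, then for some $2\le\ell\le\rho$ there are $\ell$ vectors $\one_{K_j}$ that are minimally dependent.

First consider an $\ell\times\nu$ matrix with independent uniform entries in $\{0,1\}$. If its rows are minimally dependent, then some $\ell-1$ columns are independent. They determine the relation $\lambda$ among the rows up to scaling, and no entry of $\lambda$ vanishes. Condition on these columns. By Erd\H os's Littlewood--Offord inequality \cite{Erdos}, each other column is orthogonal to $\lambda$ with probability at most $2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}\le\ell^{-1/2}$. There are at least $2\nu/3$ other columns. So the rows are minimally dependent with probability at most $\nu^\ell\ell^{-\nu/3}$.

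Now $k/m\le\nu^32^{-\nu}$. By Lemma~\ref{lem:greedy}(b), the joint distribution of the $K_j$ at any $\ell$ fixed indices is at most $\nu^{3\ell}$ times that of $\ell$ independent uniform subsets of $M$. There are at most $\nu^{2\ell}$ choices of indices. The probability of failure is thus at most
\[
 \sum_{\ell=2}^{\rho}\nu^{6\ell}\ell^{-\nu/3}.
\]
The logarithm of the summand is convex in $\ell$. It equals $-\nu/3+O(\log\nu)$ at $\ell=2$ and $-\frac1{30}\nu\log\nu+O(\nu)$ at $\ell=\nu/20$. Hence the sum tends to zero.
\end{proof}

\begin{proposition}\label{prop:middle}
For a suitable $d=n/2+O(1)$ we have
\[
 \log R_{n,d}\ge\tfrac12n^3-\tfrac54n^2\log n-O(n^2).
\]
\end{proposition}

\begin{proof}
Partition $N$ into $M$ and $E$ with $|E|=2^{21}$, keep the notation above, and let $d=c+1$. Fix a good basis $K_1,\dots,K_k$. Choose $t_1,\dots,t_k\in E$ independently and uniformly, and let $F\subseteq\binom Nd$ be the flat spanned by the sets $t_jK_j$.

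Let $t\in E$, and let $K\in\binom Mc$ be different from all $K_j$. We bound the probability that $tK\in F$. There is a unique expansion $\phi(K)=\sum_j\lambda_j\phi(K_j)$, and it does not depend on the $t_j$. By goodness and Lemma~\ref{lem:span}(b), more than $\rho$ of the $\lambda_j$ are non-zero. Fix a set $S$ of $\rho$ such indices.

Suppose that $\phi(tK)$ is a linear combination of the $\phi(t_jK_j)$. The coordinates indexed by pairs in $M$ show that the coefficients are the $\lambda_j$. The coordinates $ui$ with $u\in E$ and $i\in M$ then give
\begin{equation}\label{eq:types}
 \sum_{j:\,t_j=u}\lambda_j\one_{K_j}=
 \begin{cases}\one_K,&u=t,\\ 0,&u\in E\setminus t.\end{cases}
\end{equation}
Condition on the $t_j$ with $j\notin S$. The vectors $\lambda_j\one_{K_j}$, $j\in S$, are linearly independent, so \eqref{eq:types} determines the set $\{j\in S:t_j=u\}$ for every $u$. Hence $tK\in F$ has probability at most $|E|^{-\rho}$.

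There are at most $|E|2^\nu$ pairs $(t,K)$, and $|E|^{1-\rho}2^\nu\le2^{42-\nu/20}<1$ for large $\nu$. So for some choice of the $t_j$,
\[
 \{K_1,\dots,K_k\}=\Big\{K\in\tbinom Mc: tK\in F\text{ for some }t\in E\Big\}.
\]
Thus every good basis can be recovered from some flat. Lemmas~\ref{lem:zuev} and~\ref{lem:good} give $R_{n,d}\ge\frac12(m/k)^k$. Finally, $\log(m/k)=\nu-\frac52\log\nu+O(1)$ and $\nu=n-O(1)$.
\end{proof}

Propositions~\ref{prop:linear}, \ref{prop:upper} and~\ref{prop:middle}, together with the estimate for $a_n$ in \eqref{eq:known}, prove the main result.

\begin{theorem}\label{thm:main}
The number of representable sign patterns satisfies
\[
 \tfrac12n^3-\tfrac54n^2\log n-O(n^2)\;\le\;\log r_n\;\le\;\tfrac12n^3-\tfrac12n^2\log n+O(n^2).
\]
Consequently $-\log p_n=2^{n-1}-\frac12n^3+\Theta(n^2\log n)$.
\end{theorem}

\begin{remark}
The same bounds hold for the number of representable orbits under the hyperoctahedral action of \cite{BSZ}, since that group has order $2^nn!$. They also hold for the number of connected components of $\PR_N$. This number is at least $r_n$, and by \cite[Section~4.3]{BSZ} it is at most $\binom{2^n}{k}O(n)^k$ with $k=\binom{n+1}2$.
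\end{remark}

\subsection{Minors of a prescribed order}

We give two more lower bounds for $R_{n,d}$. The first applies to every layer and obtains flats by reduction modulo a prime.

\begin{proposition}\label{prop:hash}
Let $n$ be sufficiently large, $3\le d\le n-3$, $m=\binom nd$ and $x=m/D$. Then
\[
 \log R_{n,d}\ge D\,(\log x-\log\log x-\log d-2).
\]
\end{proposition}

\begin{proof}
Since $x\ge(n-2)/3$ is large, there is a prime $q$ with $x/(2\log x)\le q\le x/\log x$. Choose $h\in\F_q^{\binom N2}$ uniformly and let
\[
 Z=\Big\{K\in\tbinom Nd:\langle h,\phi(K)\rangle=0\text{ in }\F_q\Big\}.
\]
Write $\rk Z$ and $\rk_qZ$ for the ranks of $\phi(Z)$ over $\R$ and over $\F_q$.

Two distinct non-zero $0/1$ vectors are independent over every field. So the events $K\in Z$ have probability $1/q$ and are pairwise independent. Let $P$ be the projector of Lemma~\ref{lem:greedy} for the rows $\phi(K)$. Its Frobenius norm satisfies $\|P\|^2=D$, and hence
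\[
 \E\tr P_Z=\frac Dq,\qquad \E\|P_Z\|^2\le\frac{D^2}{qm}+\frac D{q^2}.
\]
From $\tr P_Z\le\sqrt{\rk Z}\,\|P_Z\|$ and the Cauchy--Schwarz inequality we obtain
\[
 \E\rk Z\ge\frac{(\E\tr P_Z)^2}{\E\|P_Z\|^2}\ge\frac D{1+q/x}\ge D(1-q/x).
\]

Take a non-zero minor of order $\rk Z$ of the matrix with rows $\phi(Z)$. It is divisible by $q^{\rk Z-\rk_qZ}$, by the Smith normal form. Its absolute value is at most $d^D$, by Hadamard's inequality. Therefore $\rk_qZ\cdot\log q\ge\rk Z\cdot\log q-D\log d$. Each value $Z_0$ of $Z$ has probability at most $q^{-\rk_qZ_0}$. So the Shannon entropy of $Z$, and with it the logarithm of the number of values of $Z$, is at least
\[
 \E\rk_qZ\cdot\log q\ge D(1-q/x)\log q-D\log d\ge D(\log x-\log\log x-\log d-2).
\]

It remains to recover each value $Z$ from a flat. Choose $B\subseteq Z$ such that $\phi(B)$ is a basis of the $\F_q$-span of $\phi(Z)$, and let $F$ be the real flat spanned by $B$. If $K\notin Z$, then $\phi(B)$ together with $\phi(K)$ is independent over $\F_q$, hence over $\R$. Thus $B\subseteq F\subseteq Z$, and $Z$ is the set of all $K$ with $\phi(K)$ in the $\F_q$-span of $\phi(F)$. Lemma~\ref{lem:zuev} completes the proof.
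\end{proof}

For fixed $d$ it is better to add one element at a time, as Goodman and Pollack \cite{GP} do for point configurations.

\begin{proposition}\label{prop:fixed}
For $3\le d\le n$ we have $R_{n+1,d}\ge R_{n,d}\cdot\big(\frac1n\binom n{d-1}\big)^n$.
\end{proposition}

\begin{proof}
In a given region for the ground set $N$, choose $h$ with coordinates linearly independent over $\Q$. Extend $h$ by assigning values $y\in\R^N$ to the pairs that contain the new element. The new hyperplanes are
\[
 \langle y,\one_L\rangle+\langle h,\phi(L)\rangle=0,\qquad L\in\tbinom N{d-1}.
\]
If $\one_{L_1},\dots,\one_{L_n}$ is a basis, the corresponding hyperplanes meet in one point. Suppose that the hyperplane of $L$ contains this point, and write $\one_L=\sum_j\lambda_j\one_{L_j}$ with $\lambda_j\in\Q$. Then $h$ is orthogonal to the rational vector $\phi(L)-\sum_j\lambda_j\phi(L_j)$, which must be zero. By Lemma~\ref{lem:span}(b), $L$ is one of the $L_j$. Different bases thus give different points. Now apply Lemmas~\ref{lem:greedy}(c) and~\ref{lem:zuev}.
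\end{proof}

\begin{theorem}\label{thm:order}
Uniformly for $3\le d\le n-3$, with $m=\binom nd$,
\[
 \log r_{n,d}=D\log\frac mD+O(D\log\log m)=(1+o(1))\,D\log\frac mD.
\]
For fixed $d\ge3$ we have, more precisely, $\log r_{n,d}=\frac{d-2}2n^2\log n+O_d(n^2)$.
\end{theorem}

\begin{proof}
Jacobi's identity $\Sigma^{-1}[K]=\Sigma[N\setminus K]/\det\Sigma$ shows that $r_{n,d}$ and $r_{n,n-d}$ differ by a factor of at most $2$. So we may assume $d\le n/2$, and then $d\le\log m$. The first estimate follows from Propositions~\ref{prop:linear}, \ref{prop:upper} and~\ref{prop:hash}. Its error term is of lower order because $m/D\ge\Omega(m^{1/3})$. For fixed $d$, iterating Proposition~\ref{prop:fixed} gives
\[
 \log R_{n,d}\ge\sum_{v=d}^{n-1}v\big((d-2)\log v-O_d(1)\big)=\frac{d-2}2n^2\log n-O_d(n^2),
\]
which matches Proposition~\ref{prop:upper}.
\end{proof}

In particular, a uniformly random assignment of signs to $\binom N3$ extends to a representable pattern with probability $2^{-\binom n3+\frac12n^2\log n+O(n^2)}$.

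\section{Representability for $n=5$}\label{sec:five}

The class left undecided in \cite[Section~5.1]{BSZ} is that of the admissible pattern $s_*$ on $N=12345$ which is negative exactly on
\[
 1,\quad 2,\quad\text{all ten pairs},\quad 123,\quad124,\quad145,\quad235.
\]
We exclude it by a parity argument on the off-diagonal entries of Schur complements.

For $\Sigma\in\PR_N$, let $\Sigma^K$ be the Schur complement of $\Sigma_K$ and let $\sigma_{ij|K}$ be its entries. We use the standard formulas
\begin{equation}\label{eq:schur}
 \Sigma^K[L]=\frac{\Sigma[KL]}{\Sigma[K]},\qquad
 \sigma_{ij|kK}=\sigma_{ij|K}-\frac{\sigma_{ik|K}\,\sigma_{jk|K}}{\sigma_{kk|K}}.
\end{equation}

\begin{definition}
A diamond $(ij|K)$ is \emph{rigid of type $\tau\in\{+,-\}$} for $s$ if $s(iK)=s(jK)=\tau s(K)$ and $s(ijK)=-s(K)$.
\end{definition}

If $\Sigma$ represents $s$, this says that the $2\times2$ matrix $(\Sigma^K)_{\{i,j\}}$ has negative determinant and that both its diagonal entries have sign $\tau$.

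\begin{lemma}\label{lem:parallel}
Let $\Sigma$ represent $s$. If $(ij|K)$ and $(ij|kK)$ are rigid of the same type, then $\sigma_{ij|K}\,\sigma_{ij|kK}>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, the two $2\times2$ matrices differ by a matrix of rank at most one. Along the segment joining them, the determinant is therefore an affine function and stays negative. The diagonal entries keep the sign $\tau$. So the off-diagonal entry never vanishes on the segment.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $A=(a_{ij})$ be a principally regular symmetric $3\times3$ matrix.
\begin{enumerate}
\item[(a)] If $a_{11},a_{22}>0>a_{33}$, $A[12]<0$ and $\det A<0$, then $a_{12}\,a_{13|2}\,a_{23|1}<0$.
\item[(b)] If the diagonal is positive and $A[12]>0>A[13],A[23]$, then $a_{13}\,a_{23}\,a_{12|3}<0$.
\item[(c)] If the diagonal is negative and the principal minors of orders two and three are positive, then $a_{12|3}\,a_{13|2}\,a_{23|1}>0$.
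\end{enumerate}
\end{lemma}

\begin{proof}
Scale the diagonal to $\pm1$ and put $(x,y,z)=(a_{12},a_{13},a_{23})$ and $w=xyz$.

(a) Here $x^2>1$, and $\det A<0$ reads $y^2+z^2>2w+x^2-1$. In particular $y^2+z^2>\max(0,2w)$. The product is
\[
 x(y-xz)(z-xy)=(1+x^2)w-x^2(y^2+z^2).
\]
This is negative if $w\le0$. If $w>0$, it is less than $(1-x^2)w<0$.

(b) The product is $yz(x-yz)$, and $|x|<1<|yz|$.

(c) The inverse of $A$ has positive diagonal, negative principal minors of order two, and positive determinant. Scale its diagonal to $1$. Its off-diagonal entries $x',y',z'$ then have absolute value greater than $1$, and positivity of the determinant gives $2x'y'z'>x'^2+y'^2+z'^2-1>0$. Finally, $(A^{-1})_{ij}=-a_{kk}\,a_{ij|k}/\det A$ has the sign of $a_{ij|k}$.
\end{proof}

\begin{theorem}\label{thm:five}
The sign pattern $s_*$ is not representable.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ represents $s_*$. For $K\subseteq23$, formula \eqref{eq:schur} gives the signs of the principal minors of the $3\times3$ matrix $(\Sigma^K)_{145}$. After reordering the indices, Lemma~\ref{lem:cube} applies to each of these four matrices:
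\[
\begin{array}{c|ccc|c|l}
K&1,4,5&14,15,45&145&\text{case}&\text{conclusion}\\ \hline
\emptyset&-,+,+&-,-,-&-&\text{(a)}&\sigma_{45}\;\sigma_{15|4}\;\sigma_{14|5}<0\\
2&+,+,+&+,-,-&-&\text{(b)}&\sigma_{45|2}\;\sigma_{15|2}\;\sigma_{14|25}<0\\
3&-,-,-&+,+,+&+&\text{(c)}&\sigma_{45|13}\;\sigma_{15|34}\;\sigma_{14|35}>0\\
23&+,-,+&-,-,-&-&\text{(a)}&\sigma_{45|123}\;\sigma_{15|23}\;\sigma_{14|235}<0
\end{array}
\]
So the product of the twelve entries in the last column is negative. On the other hand, their diamonds are rigid for $s_*$ and fall into six pairs:
\[
\begin{array}{lll}
\text{type }+:&(45|\emptyset),\ (45|2);&(15|2),\ (15|23);\\
\text{type }-:&(45|13),\ (45|123);&(15|4),\ (15|34);\\
&(14|5),\ (14|25);&(14|35),\ (14|235).
\end{array}
\]
By Lemma~\ref{lem:parallel} each pair contributes a positive factor, a contradiction.
\end{proof}

As observed in \cite{BSZ}, admissibility and the values of $s_*$ on sets of sizes one and three force its values on sets of sizes two and four. Theorem~\ref{thm:five} therefore gives the conjecture in the form stated there: every $\Sigma\in\PR_5$ that agrees with $s_*$ in orders one and three has negative determinant.

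\begin{corollary}
We have $p_n=1$ if and only if $n\le4$. Exactly $433$ of the $434$ hyperoctahedral orbits of admissible patterns for $n=5$ are representable.
\end{corollary}

\begin{proof}
The representations for $n\le4$ and for the other $433$ orbits were computed in \cite[Section~5.1]{BSZ}. For $n\ge5$, the pattern $K\mapsto s_*(K\cap12345)$ is admissible and restricts to $s_*$, so it is not representable.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Representable matroids}

Linearizing at a point where many minors vanish is also effective for matroids. Our base point labels each subset by the sum of its elements, as in the constant weight codes of Graham and Sloane \cite{GS}.

\begin{theorem}\label{thm:matroids}
At least $2^{n^3/4-O(n^2\log n)}$ matroids on a fixed $n$-element set are representable over $\R$.
\end{theorem}

\begin{proof}
Let $\nu\ge2$ and $k=\nu^2+1$. Consider real matrices $W$ with $\nu+1$ rows and with columns $w_1,\dots,w_{2\nu},p,q$. For each $\nu$-subset $B$ of $\{1,\dots,2\nu\}$, let $W_B$ consist of the columns $w_i$, $i\in B$, and put
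\[
 f_B(W)=\det(W_B,q)/\det(W_B,p).
\]
The base point $W^0$ has $w_i=(1,i,\dots,i^\nu)^\T$, $p=(0,\dots,0,1)^\T$ and $q=(0,\dots,0,-1,0)^\T$. The coefficient vector of $\prod_{i\in B}(t-i)$ is orthogonal to the columns of $W^0_B$, so $f_B(W^0)=\sum_{i\in B}i$. Let $g_B$ be the differential of $f_B$ at $W^0$, a linear form with rational coefficients. These forms are pairwise distinct, since moving $w_i$ along the moment curve changes $f_B$ at rate $1$ if $i\in B$ and at rate $0$ otherwise. Let $G$ be their span.

\emph{Step 1: many bases of $G$.} Fix $B$. Near $W^0$ we may use as coordinates the invertible matrix $(W_B,p)$ together with the remaining columns of $(W_B,p)^{-1}W$. The latter form a matrix $\left(\begin{smallmatrix}A&u\\ v^\T&z\end{smallmatrix}\right)$ whose last row and column belong to $p$ and $q$. Then
\begin{equation}\label{eq:chart}
 f_{B'}=z-v_J^\T A_{I,J}^{-1}u_I,\qquad\text{where } I=B\setminus B',\ J=B'\setminus B.
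\end{equation}
In particular $f_B=z$, and exchanging $i\in B$ for $j\notin B$ gives $z-u_iv_j/A_{ij}$. The exchange alters the sum of the elements, so $u_iv_j\ne0$ at $W^0$. Hence $z$ and the $u_iv_j/A_{ij}$ have independent differentials. Rescaling the rows and columns of $A$ in \eqref{eq:chart} shows that every $f_{B'}$ is locally a smooth function of these $k$ quantities. So the $k$ forms $g_{B'}$ with $|B'\setminus B|\le1$ are a basis of $G$.

Given a proper subspace of $G$, each $B$ is therefore equal or adjacent to some $B'$ with $g_{B'}$ outside it. There are consequently at least $\binom{2\nu}\nu/k$ such sets $B'$. It follows that at least $\big(\binom{2\nu}\nu/k\big)^k$ sequences $(B_1,\dots,B_k)$ give a basis of $G$.

\emph{Step 2: marking a basis.} Let $\ell$ be minimal with $2^\ell>2\nu^2$. The numbers $\theta_j=\pi^j-1$, $1\le j\le k$, are linearly independent over $\Q$. Given a sequence from Step~1, the implicit function theorem provides a smooth curve $W^\eps$ through $W^0$ with $f_{B_j}(W^\eps)=f_{B_j}(W^0)+\eps\theta_j$ for all $j$. For any $B$, write $g_B=\sum_i\lambda_ig_{B_i}$ with $\lambda_i\in\Q$. Then
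\[
 f_B(W^\eps)=f_B(W^0)+\eps\sum_i\lambda_i\theta_i+O(\eps^2).
\]
The equality $\sum_i\lambda_i\theta_i=\theta_j$ holds only if $g_B=g_{B_j}$, that is, only if $B=B_j$. So for small $\eps>0$, the set $B_j$ is the unique $B$ with
\begin{equation}\label{eq:mark}
 f_B(W^\eps)-\tau-\eps\theta_j=0\quad\text{for some }\tau\in\{0,\dots,2^\ell-1\}.
\end{equation}

\emph{Step 3: reading the marks from a matroid.} Let $A,u,v,z$ be the coordinates of $W^\eps$ for the set $\{1,\dots,\nu\}$. For $0\le i,i'<\ell$, put $b_i=2^i$ and $c_i=\pi^{2^i}-1$, and let $U_{ii'}=c_{i'}$ if $i<i'$ and $U_{ii'}=0$ otherwise. Form
\[
 Y=\begin{pmatrix}A&0&0&u\\0&I_\ell&0&\one\\0&0&I_\ell-U&\one\\ v^\T&b^\T&\eps c^\T&z\end{pmatrix}.
\]
For $S\subseteq\{0,\dots,\ell-1\}$, expanding the inverse as a geometric series gives
\[
 c_S^\T(I_\ell-U)_S^{-1}\one=\prod_{i\in S}(1+c_i)-1=\pi^{\sum_{i\in S}2^i}-1.
\]
Given $B$, $\tau$ and $j$, select the rows $I$ and columns $J$ of $A$ that correspond to $B$ in \eqref{eq:chart}. In the second and third blocks, select the principal submatrices indexed by the binary digits of $\tau$ and of $j$. Add the last row and column. By Schur's formula, this minor of $Y$ is the left side of \eqref{eq:mark} multiplied by $\det A_{I,J}\ne0$.

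The matroid represented by $Y$ with an identity matrix adjoined records which minors of $Y$ vanish. It therefore determines $(B_1,\dots,B_k)$, and it has $2\nu+4\ell+2$ elements. Take $\nu=n/2-O(\log n)$ and add loops to reach $n$ elements. The logarithm of the number of matroids obtained is at least $k(2\nu-O(\log\nu))=n^3/4-O(n^2\log n)$.
\end{proof}

Nelson's upper bound, over all fields together, is $2^{n^3/4-(3/8)n^2\log n+O(n^2)}$ in its sharper form \cite[Section~3]{Nelson}. The number of representable matroids is thus $2^{n^3/4-\Theta(n^2\log n)}$. His finer conjecture on the structure of almost all representable matroids does not follow from our argument.

\subsection{The second-order term}

Theorem~\ref{thm:main} determines the leading term of $\log r_n$ and the order of the next one, but not its coefficient. Warren's theorem for linear forms gives $\log R_{n,d}\le\frac12n^3-\frac54n^2\log n+O(n^2)$ for all $2\le d\le n-2$. So Proposition~\ref{prop:middle} is sharp, and a better lower bound for $r_n$ cannot come from Proposition~\ref{prop:linear} alone.

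\begin{question}
Does $\big(\frac12n^3-\log r_n\big)/(n^2\log n)$ converge, and if so, to which number in $[\frac12,\frac54]$?
\end{question}

\end{document}
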